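\documentclass[12pt]{article}
\usepackage{enumerate,amsthm,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\def\G{\Gamma}
\def\s{\sigma}
\def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}}
\def\HH{\mathrm{H}}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}
\title{Abundance of non-Cayley Haar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haar graph of a finite group $H$ is a bipartite graph on which $H$ acts by automorphisms, regularly on each part. Feng, Kov\'acs, Wang and Yang showed that all but five non-abelian groups have a Haar graph that is not a Cayley graph. We prove the optimal quantitative form of this result. Among the $2^n$ Haar graphs of a non-abelian group $H$ of order $n$, at most $(4+o(1))2^{7n/8}$ have an automorphism outside $H$, and when $|H:Z(H)|=4$ the number of Cayley graphs among them is $(4+o(1))2^{7n/8}$. The best previous upper bound was $2^{n-n^{1/2-o(1)}}$. We also prove the sharp bound $2^{5n/8+o(n)}$ for the number of vertex-transitive non-Cayley Haar graphs, and show that for each valency between $(\log n)^8$ and $n-(\log n)^8$ almost all Haar graphs of $H$ have automorphism group $H$.
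\end{abstract}

\section{Introduction}

We consider only finite groups and graphs. Logarithms are to base $2$, and implied constants are absolute. For a subset $S$ of a group $H$, the {\em Haar graph} $\HH(H,S)$ has two parts $H_0=\{h_0:h\in H\}$ and $H_1=\{h_1:h\in H\}$, and its edges are the pairs $\{h_0,(sh)_1\}$ with $h\in H$ and $s\in S$. The right translations $R(g):h_i\mapsto(hg)_i$ form a group $R(H)$ of automorphisms. If there are no others, the graph is a {\em Haar graphical representation} (HGR for short) of $H$. A graph is a {\em Cayley graph} if some group of automorphisms is regular on its vertices. Thus a Cayley Haar graph is vertex-transitive, and a vertex-transitive Haar graph is not an HGR.

Haar graphs of abelian groups are always Cayley graphs. Est\'elyi and Pisanski~\cite{EP} asked which other groups have this property. After partial answers in~\cite{EP,FKY}, the question was settled by Feng, Kov\'acs, Wang and Yang.

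\begin{prop}[\cite{FKWY}]\label{P-FKWY}
A non-abelian group has a non-Cayley Haar graph unless it is one of $D_6$, $D_8$, $D_{10}$, $Q_8$ and $Q_8\times\Z_2$.
\end{prop}

Morris and Spiga~\cite{MS2} then showed that all but ten non-abelian groups have an HGR. Gan, Spiga and Xia proved, using the classification of finite simple groups, that almost all Haar graphs are HGRs.

\begin{prop}[\cite{GSX}]\label{P-GSX}
Let $0<\varepsilon\le0.1$, and let $H$ be a non-abelian group of sufficiently large order $n$. Then $\HH(H,S)$ is an HGR for all but at most $2^{n-f}$ subsets $S$, where $f=\frac{n^{0.5-\varepsilon}}{24(\log n)^{2.5}}-\frac34\log^2n-15$.
\end{prop}

In this paper we find the true size of the exceptional set.

\begin{thm}\label{T1}
Let $H$ be a non-abelian group of order $n$. Put $\kappa=4$ if $|H:Z(H)|=4$, and $\kappa=0$ otherwise. The number of subsets $S$ of $H$ for which $\HH(H,S)$ is a Cayley graph is
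$$\kappa\,2^{7n/8}+O\big(n^{2+\log n}\,2^{5n/6}\big).$$
The same formula holds for the number of $S$ for which $\HH(H,S)$ is vertex-transitive, and for the number for which it is not an HGR.
\end{thm}

So the proportion of exceptions is at most $(4+o(1))2^{-n/8}$, and the groups $Q_8\times\Z_2^k$ show that neither $4$ nor $1/8$ can be improved. The main step is the next theorem, in which $A^+(S)$ is the group of automorphisms of $\HH(H,S)$ fixing both parts.

\begin{thm}\label{T2}
Let $H$ be any group of sufficiently large order $n$. Then $A^+(S)=R(H)$ for all but at most $n^2\,2^{3n/4}$ subsets $S$. For elementary abelian $2$-groups the number of exceptions is $(1-o(1))n^2\,2^{3n/4}$.
\end{thm}

An automorphism of the Cayley digraph with arcs $(h,sh)$, $s\in S$, gives an element of $A^+(S)$. Hence at most $n^22^{3n/4}$ Cayley digraphs of $H$ have more than $n$ automorphisms. This is an exponentially strong form of the Babai--Godsil conjecture~\cite{BG}, which was proved in~\cite{MS1} and refined in~\cite{GSX} with bounds of the shape $2^{n-n^{1/2-o(1)}}$.

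Vertex-transitive non-Cayley Haar graphs were first constructed by Conder et al.~\cite{CEP}, and \cite[Problem~1.5]{FKWY} asks which groups have none. We do not solve that problem, but we determine how numerous these graphs can be.

\begin{thm}\label{T3}
A group $H$ of order $n$ has at most $2^{5n/8+O(n^{3/4}\log^2n)}$ subsets $S$ for which $\HH(H,S)$ is vertex-transitive and non-Cayley. If $H=\Z_8\times D_{2q}$ with $q$ odd, then there are at least $(1-o(1))2^{5n/8}$ such subsets.
\end{thm}

Su and Xia~\cite{SX} recently proved that almost all vertex-transitive graphs of a given order are Cayley graphs. Their count is not restricted to the Haar graphs of one group, and it rests on an enumeration of orbital partitions that uses the classification of finite simple groups.

The counts above are dominated by sets of size about $n/2$. Our last theorem treats each valency separately.

\begin{thm}\label{T4}
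Let $H$ be a non-abelian group of sufficiently large order $n$, and let $d$ be an integer with $(\log n)^8\le d\le n-(\log n)^8$. The proportion of $d$-subsets $S$ of $H$ for which $\HH(H,S)$ is not an HGR is at most $n^{-\log n}$.
\end{thm}

Theorems~\ref{T1}--\ref{T3} rest on one observation: only $2^{o(n)}$ permutations occur as automorphisms of Haar graphs of $H$ in which no two vertices have nearly equal neighbourhoods. Indeed, such an automorphism can be recovered from a small random sample of its values together with a small random sample of $S$. Identifying vertices by a random set of test vertices is an idea of Babai~\cite{B1}; the point here is that the graph itself need not be known. These three theorems do not use the classification of finite simple groups, whereas Theorem~\ref{T4} does. All our results concern large groups, so for the lists of small exceptions one still needs \cite{FKWY,MS2}.

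The group $D_8\times\Z_2^k$ has no connected Haar graph of valency less than $\log n$. We have not been able to close the gap between this and Theorem~\ref{T4}.

\begin{prob}
Can $(\log n)^8$ in Theorem~\ref{T4} be replaced by $C\log n$ for some constant $C$, with a proportion of exceptions tending to $0$?
\end{prob}

Section~2 fixes notation and records the results we quote. Section~3 studies permutation groups that preserve many Haar graphs. Theorems~\ref{T1} and~\ref{T2} are proved in Section~4, and Theorems~\ref{T3} and~\ref{T4} in Sections~5 and~6.

\section{Preliminaries}

Let $H$ be a group of order $n$, and put $V=H_0\cup H_1$. Permutations of $V$ act on the right, and $\G(v)$ is the neighbourhood of $v$ in a graph $\G$. Let $W$ be the group of permutations of $V$ preserving the partition $\{H_0,H_1\}$. For $X\le W$, let $X^+$ be the subgroup fixing both parts. Put $A(S)=\Aut(\HH(H,S))\cap W$. This is the full automorphism group if $\HH(H,S)$ is connected.

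Since $H$ and its subgroups are generated by at most $\log n$ elements, $H$ has at most $n^{\log n}$ subgroups and at most $n^{\log n}$ automorphisms. If $\HH(H,S)$ is disconnected, then $S$ lies in a coset of a proper subgroup. This happens for at most $n^{1+\log n}2^{n/2}$ sets $S$.

The {\em label} of the pair $\{h_0,k_1\}$ is $kh^{-1}$. The $n$ pairs containing a given vertex have distinct labels, and the pairs with a given label form an $R(H)$-orbit. An {\em overgroup} is a group $X$ with $R(H)\le X\le W$. Its orbits on pairs give a partition of the set $H$ of labels. We call the classes {\em $X$-cells}, and write $e(X)$ for their number. Then $X\le A(S)$ if and only if $S$ is a union of $X$-cells, so there are exactly $2^{e(X)}$ such sets $S$. If $X=X^+$, the cells correspond to the orbits of $X_{1_0}$ on $H_1$.

For $g\in H$, the permutation $h_0\mapsto h_0$, $h_1\mapsto(gh)_1$ centralizes $R(H)$ and maps $\HH(H,S)$ to $\HH(H,gS)$. Conjugating an overgroup by it multiplies the cells by $g$ on the left. We call this {\em shifting}.

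The next facts are standard (cf.~\cite{EP,ZF}) and follow by direct computation.

\begin{prop}\label{P-norm}
\begin{enumerate}[\rm (i)]
\item The elements of $W$ normalizing $R(H)$ are the maps $h_i\mapsto(x_ih^\alpha)_i$ and $h_i\mapsto(x_ih^\alpha)_{1-i}$, where $x_0,x_1\in H$ and $\alpha\in\Aut(H)$. A map of the second kind permutes the labels by $s\mapsto x_0(s^{-1})^\alpha x_1^{-1}$.
\item If $\phi$ is an anti-automorphism of $H$ with $\phi^2=1$ and $\phi(S)=S$, then $R(H)$ and the involution $h_i\mapsto(\phi(h)^{-1})_{1-i}$ generate a regular subgroup of $A(S)$. Hence $\HH(H,S)$ is a Cayley graph.
\end{enumerate}
\end{prop}

The remaining results are needed only in Section~6.

\begin{prop}\label{P-quote}
\begin{enumerate}[\rm (i)]
\item {\rm(\cite{Lu})} There are at most $2^{2(k+1)\log^2N}$ isomorphism types of $k$-generated groups of order $N$.
\item {\rm(\cite[Theorem~1.1]{Ma})} A non-abelian simple group with a proper subgroup of index at most $n$ is an alternating group, a Mathieu group, or has order less than $n^{1+\log n}$.
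\item {\rm(\cite[Theorem~5.2A]{DM})} Let $t\ge10$ and $1\le r\le t/2$. A subgroup of $A_t$ of index less than $\binom tr$ either contains the pointwise stabilizer of a set of fewer than $r$ points, or has index $\frac12\binom t{t/2}$ with $t$ even.
\item {\rm(\cite[Theorem~1.6]{T})} Let $Y_i$ be independent random real $n\times n$ matrices of mean $0$ and operator norm at most $1$, such that $\sum\mathbb EY_iY_i^{\top}$ and $\sum\mathbb EY_i^{\top}Y_i$ have norm at most $d$. Then $\Pr(\|\sum Y_i\|\ge t)\le2n\exp(-t^2/(2d+2t/3))$.
\end{enumerate}
\end{prop}

\section{Overgroups with many cells}

Let $G$ be a group with $|G:Z(G)|\in\{4,6\}$. It has an abelian subgroup $B$ of index $2$, and for $g\notin B$ the homomorphism $b\mapsto[b,g]$ maps $B$ onto $G'$ with kernel $Z(G)$. So $|G'|=|G:Z(G)|/2$.

Suppose that $|G:Z(G)|=4$, and write $G'=\sg c$. For a coset $D$ of $Z(G)$, put $\phi_D(x)=xc$ if $x\in D$, and $\phi_D(x)=x$ otherwise. If $D\ne Z(G)$, then $\phi_D$ is an involutory anti-automorphism. This is because the number of terms of $x,y,xy$ lying in $D$ is odd exactly when $x$ and $y$ do not commute.

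The first lemma is a special case of the work of Liebeck and MacHale~\cite{LM} on automorphisms inverting many elements. We include a short proof.

\begin{lem}\label{L-anti}
Let $\phi$ be an anti-automorphism of a group $G$, with set of fixed points $I$.
\begin{enumerate}[\rm (i)]
\item If $|I|>3|G|/4$, then $G$ is abelian and $\phi=1$.
\item If $G$ is non-abelian and $|I|>5|G|/8$, then $|G:Z(G)|\in\{4,6\}$, and so $|G'|\le3$.
\item If $G$ is non-abelian and $|I|>2|G|/3$, then $|G:Z(G)|=4$ and $\phi=\phi_D$ for some $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x,y\in I$ we have $xy\in I$ if and only if $xy=yx$. Hence $|C_G(x)|\ge|I\cap x^{-1}I|\ge2|I|-|G|$ for $x\in I$. In~(i) this gives $I\subseteq Z(G)$, so $G$ is abelian and the subgroup $I$ equals $G$.

Let $G$ be non-abelian with $|I|>5|G|/8$, and put $Z=Z(G)$. Take $x\in I\setminus Z$. Then $C=C_G(x)$ is $\phi$-invariant and has index $j\in\{2,3\}$. If $y\in I\setminus C$, then $xy\notin I$, so at most half of $G\setminus C$ lies in $I$. Therefore $|I\cap C|>(j/8+1/2)|C|\ge3|C|/4$. By~(i), $C$ is abelian and $C\subseteq I$. As $C$ is maximal, $I\cap Cy=Zy$ for every $y\in I\setminus C$. Writing $t=|C:Z|\ge2$, we get
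$$|I|/|G|\le 1/j+(j-1)/(jt).$$
The right side is $3/4$ for $(j,t)=(2,2)$, it is $2/3$ for $(2,3)$ and $(3,2)$, and it is at most $5/8$ otherwise. This proves~(ii). In~(iii) we have $j=t=2$, and $D=G\setminus I$ is a coset of $Z$. Each element of $D$ is a product $xy$ of non-commuting elements of $I$, and $\phi(xy)=yx=xyc$.
\end{proof}

\begin{lem}\label{L-two}
Let $H$ be non-abelian. There are at most $n^{2+\log n}$ transitive overgroups $X$ of order $2n$. For each of them, either at most $2n/3$ cells are singletons, or $|H:Z(H)|=4$ and the cells are the cycles of some $\phi_D$.
\end{lem}

\begin{proof}
Proposition~\ref{P-norm}(i) gives the count, and shows that the cells are the cycles of a map $\psi(s)=x\phi(s)y$, where $\phi$ is an anti-automorphism. If $\psi$ fixes $s_0$, then $\psi(ss_0)s_0^{-1}=w\phi(s)w^{-1}$ with $w=x\phi(s_0)$. This is an anti-automorphism with as many fixed points as $\psi$. If there are more than $2n/3$ of them, it equals some $\phi_D$ by Lemma~\ref{L-anti}(iii), and then $\psi=\phi_{Ds_0}$.
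\end{proof}

We turn to overgroups fixing both parts. The bound $3n/4$ below goes back to an observation of Babai; see \cite{MS1,GSX}.

\begin{lem}\label{L-plus}
Let $R(H)<X\le W^+$. Put $P=X_{1_0}$, $K=\{h\in H:P^{R(h)}=P\}$ and $m=|H:K|$.
\begin{enumerate}[\rm (i)]
\item Either no cell is a singleton and $e(X)\le n/2$, or the singleton cells make up a coset $gK$, $m\ge2$ and $e(X)\le n/2+n/(2m)\le3n/4$.
\item If $\{1\}$ is a cell, then the cells are the sets $\{h:R(h)\in PyP\}$ with $y\in X$, and the size of the cell containing $h$ depends only on $Kh$.
\item If $\{1\}$ is a cell and $m=2$, then $H$ has a normal subgroup $L\le K$ of order $|P|$ whose cosets outside $K$ are the cells outside $K$. Moreover, $PR(L)$ is the normal closure of $P$ in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Every vertex stabilizer has order $|X|/n>1$, so $P$ fixes $v$ if and only if $X_v=P$. Hence $P$ fixes $h_0$ if and only if $h\in K$. If $P$ fixes $g_1$, then it fixes $(gh)_1$ if and only if $h\in K$, and $K\ne H$ because $P\ne1$. This gives~(i).

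In~(ii) we have $P=X_{1_1}$, and $1_1^y=h_1$ if and only if $y\in PR(h)$. This describes the cells. The cell containing $h$ has size $|P:P\cap P^{R(h)}|$.

In~(iii), $P$ has just one other conjugate $P_2$, which is the stabilizer of $h_0$ and $h_1$ for all $h\notin K$. Both are normal in $N_X(P)=PR(K)$, which has index $2$, and $P\cap P_2=1$. So $PP_2$ is normal in $X$, of order $|P|^2$. Define $L$ by $R(L)=PP_2\cap R(H)$. Then $L\le K$, $L\unlhd H$ and $PP_2=PR(L)=P_2R(L)$, so $|L|=|P|$. For $h\notin K$ we have $h_1^P=h_1^{P_2P}=h_1^{P_2R(L)}=(hL)_1$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}

Put $\xi=n^{3/4}\log^2n$. Call $S$ {\em good} if $\G=\HH(H,S)$ is connected and $|\G(u)\triangle\G(v)|\ge n^{3/4}$ for all distinct vertices $u,v$ in the same part. The second condition says that $|S\triangle Sg|\ge n^{3/4}$ and $|S\triangle gS|\ge n^{3/4}$ for all $g\ne1$.

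\begin{lem}\label{L-key}
\begin{enumerate}[\rm (i)]
\item At most $2^{n/2+O(\xi)}$ subsets of $H$ are not good.
\item The union of the groups $A(S)$, over all good $S$, has at most $2^{O(\xi)}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\ne1$, the set $S$ is determined by $S\triangle Sg$ and by the intersection of $S$ with a fixed transversal of the cosets $h\sg g$, which has at most $n/2$ elements. The same holds with $gS$ in place of $Sg$. So at most $2n(n+1)^{n^{3/4}}2^{n/2}$ sets fail the second condition. Disconnected graphs were counted in Section~2, and (i) follows.

For~(ii) we may assume that $n$ is large. Fix a good set $S$ and $\s\in A(S)$, and write $\lambda(x,b)$ for the label of the pair $\{x,b\}$. Put $\epsilon=n^{-1/4}$ and $\beta=12\epsilon\ln n$. Choose $T\subseteq H$ and $B\subseteq V$ at random, taking each element of $H$ with probability $\epsilon$ and each vertex with probability $\beta$, all independently.

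Let $x\in V$, and let $y$ be in the same part as $x^\s$. We say that a vertex $b$ in the part opposite to $x$ {\em refutes} $(x,y)$ if
\begin{center}
$b\in B$, both $\lambda(x,b)$ and $\lambda(y,b^\s)$ lie in $T$, and exactly one of them lies in $S$.
\end{center}
As $\s$ is an automorphism, $(x,x^\s)$ is never refuted.

Now let $y=z^\s$ with $z\ne x$. At least $n^{3/4}$ vertices $b$ are adjacent to exactly one of $x$ and $z$, and for each of them exactly one of $\lambda(x,b)$ and $\lambda(y,b^\s)$ lies in $S$. The maps $b\mapsto\lambda(x,b)$ and $b\mapsto\lambda(y,b^\s)$ are injective, so each of the sets $\{\lambda(x,b),\lambda(y,b^\s)\}$ meets at most two of the others. Hence we can select at least $n^{3/4}/3$ of these vertices $b$ for which the sets are pairwise disjoint. They refute $(x,y)$ independently, each with probability $\beta\epsilon^2$. Thus $(x,y)$ is not refuted with probability at most
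$$\exp(-\beta\epsilon^2n^{3/4}/3)=n^{-4}.$$
There are at most $2n^2$ pairs $(x,y)$. By Markov's inequality, each of the events $|T|>3\epsilon n$ and $|B|>6\beta n$ has probability at most $1/3$. So we can fix $T$ and $B$ with $|T|\le3\epsilon n$ and $|B|\le6\beta n$ such that every pair $(x,y)$ with $y\ne x^\s$ is refuted.

Whether a pair is refuted depends only on the following data: the sets $T$, $S\cap T$ and $B$, the restriction of $\s$ to $B$, and whether $\s$ interchanges the parts. These data determine $\s$, since $x^\s$ is the unique $y$ for which $(x,y)$ is not refuted. As $S$ and $\s$ vary, the number of possible data is at most
$$2(2n+1)^{3\epsilon n}(4n^2+1)^{6\beta n}=2^{O(\xi)}.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
Let $S$ be good with $A^+(S)\ne R(H)$. Take $\s\in A^+(S)\setminus R(H)$ and put $X=\sg{R(H),\s}$. By Lemma~\ref{L-key} there are $2^{O(\xi)}$ possibilities for $X$, so those with $e(X)\le2n/3$ account for at most $2^{2n/3+O(\xi)}$ sets $S$.

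Suppose that $e(X)>2n/3$. By Lemma~\ref{L-plus}, applied after shifting, $m=2$ and $e(X)=n/2+n/(2|L|)$. So $L=\sg z$ has order $2$, and
\begin{equation}\label{E-wr}
(S\cap D)z=S\cap D
\end{equation}
for one of the two cosets $D$ of $K$. There are at most $n-1$ choices for $K$ and at most $n/2-1$ for $z\in K$. So there are at most $(n-1)(n-2)$ pairs $(D,z)$, and each gives $2^{3n/4}$ sets. The total, including the sets that are not good, is at most
$$(n-1)(n-2)2^{3n/4}+2^{2n/3+O(\xi)}\le n^22^{3n/4}$$
for large $n$.

Let $H$ be an elementary abelian $2$-group. Then there are exactly $(n-1)(n-2)$ pairs $(D,z)$. If \eqref{E-wr} holds, then $A^+(S)\ne R(H)$. Indeed, after shifting we have $D=H\setminus K$, and the permutation that maps $h_i$ to $(hz)_i$ for $h\in D$ and fixes all other vertices lies in $A^+(S)$.

Each pair $(D,z)$ defines a matching $\{\{h,hz\}:h\in D\}$ with $n/4$ edges. The union of two such matchings contains a forest with $3n/8$ edges. If the involutions agree, it is a matching covering at least $3n/4$ points; otherwise it has $n/2$ edges and consists of paths and cycles of length at least $4$. So at most $2^{5n/8}$ sets satisfy~\eqref{E-wr} for two given pairs, and inclusion--exclusion gives the lower bound.
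\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
If $\HH(H,S)$ is not an HGR, then it is disconnected, or $A^+(S)\ne R(H)$, or $A(S)$ is a transitive overgroup of order $2n$. By Theorem~\ref{T2}, the first two possibilities account for $O(n^22^{3n/4})$ sets. Consider the third. The overgroups with at most $2n/3$ singleton cells have at most $5n/6$ cells, so by Lemma~\ref{L-two} they account for at most $n^{2+\log n}2^{5n/6}$ sets. For any remaining set $S$ we have $|H:Z(H)|=4$ and $\phi_D(S)=S$ for one of the four cosets $D$. Each $\phi_D$ has $7n/8$ cycles. This proves the upper bound in all three assertions.

Conversely, let $|H:Z(H)|=4$ and $\phi_D(S)=S$. Replacing $S$ by $gS$ and $D$ by $gD$, we may assume that $D\ne Z(H)$. Then $\HH(H,S)$ is a Cayley graph by Proposition~\ref{P-norm}(ii). Exactly $2^{3n/4}$ sets are invariant under two given maps $\phi_D$. So at least $4\cdot2^{7n/8}-6\cdot2^{3n/4}$ sets give Cayley graphs.
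\end{proof}

The exponent $1/8$ is also correct for isomorphism classes. If $\HH(H,S)$ is connected and $A^+(S)=R(H)$, then any isomorphism to a graph $\HH(H,S')$ normalizes $R(H)$, so there are at most $2n^{2+\log n}$ such sets $S'$. Hence the proportion of classes that are not HGRs is at most $2^{-n/8+O(\log^2n)}$. When $|H:Z(H)|=4$, the proportion of classes of Cayley graphs is at least $2^{-n/8-O(\log^2n)}$.

\section{Proof of Theorem~\ref{T3}}

We need two lemmas.

\begin{lem}\label{L-ext}
Let $K$ have index $2$ in $H$, let $g\in H\setminus K$, and let $\theta$ be an anti-automorphism of $K$ with $\theta^2=1$. Suppose that
\begin{equation}\label{E-ext}
\theta(g^2)=g^2\quad\text{and}\quad\theta(gkg^{-1})=g^{-1}\theta(k)g\quad\text{for all }k\in K.
\end{equation}
Then $\phi(k)=\theta(k)$ and $\phi(kg)=g\theta(k)$ define an anti-automorphism $\phi$ of $H$ with $\phi^2=1$. The hypotheses hold if $K$ is abelian and $\theta=1$.
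\end{lem}

\begin{proof}
By~\eqref{E-ext}, the assignments $k\mapsto\theta(k)^{-1}$ and $g\mapsto g^{-1}$ respect the relations of the cyclic extension $H$ of $K$. They define an automorphism whose square is trivial, and $\phi$ is its composite with inversion. If $K$ is abelian, then $g^2$ centralizes $K$, which gives the last assertion.
\end{proof}

\begin{lem}\label{L-58}
Let $X$ be a transitive overgroup with $e(X)>5n/8$. If $X\le A(S)$, then $\HH(H,S)$ is a Cayley graph.
\end{lem}

\begin{proof}
We may assume that $H$ is non-abelian and $X^+\ne R(H)$. In this proof a cell means an $X^+$-cell, and $P$, $K$, $m$, $L$ are given by Lemma~\ref{L-plus} for $X^+$. The elements of $X\setminus X^+$ induce a size-preserving permutation $C\mapsto C^*$ of the cells, whose square is trivial and which preserves $S$. Let $r=e(X^+)$, and let $f$ be the number of cells fixed by $*$. Then $r+f=2e(X)>5n/4$ and $r>5n/8$.

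By Lemma~\ref{L-plus}(i) we have $m\le3$, and after shifting $\{1\}$ is a cell. If $m=2$, the cells outside $K$ have size $\ell=|L|$, and $r=n/2+n/(2\ell)$ gives $\ell\le3$. If $m=3$, then $r=(1+1/\ell+1/\ell')n/3$, where $\ell,\ell'\ge2$ are the cell sizes on the two non-trivial cosets $Kh$; this forces $\ell=\ell'=2$. Writing $t$ for the number of cells outside $K$, we have three possibilities:
$$
\begin{array}{c|ccc}
(m,\ell)&(2,2)&(2,3)&(3,2)\\ \hline
t&n/4&n/6&n/3\\
\text{strict lower bound for }f&n/2&7n/12&7n/12
\end{array}
$$
In each case $f>t$, so some singleton cell is fixed. Shifting again, we may assume that it is $\{1\}$. Then some $\s\in X$ interchanges $1_0$ and $1_1$, and $\s$ normalizes $P$.

For $y\in X^+$, the element $\s$ maps the pair $\{1_0,1_1^y\}$ to $\{1_0^{y^\s},1_1\}$. So $*$ is induced, on the double cosets of Lemma~\ref{L-plus}(ii), by the anti-automorphism $y\mapsto(y^\s)^{-1}$ of $X^+$. In particular, $*$ is an anti-automorphism of $K\cong N_{X^+}(P)/P$. For $k\in K$ and a cell $C$, the set $kC$ is a cell and $(kC)^*=C^*k^*$. If $m=2$, then $*$ also induces an anti-automorphism of $H/L\cong X^+/PR(L)$, compatible with its action on the cells.

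\medskip
\noindent{\bf Case 1:} $(m,\ell)=(2,3)$ or $(3,2)$.

More than $7n/12-t\ge3|K|/4$ elements of $K$ are fixed. By Lemma~\ref{L-anti}(i), $K$ is abelian and $k^*=k$ for all $k\in K$. Also, more than $7n/12-|K|$ cells outside $K$ are fixed, and this number is $t/2$ if $m=2$ and $3t/4$ if $m=3$. Under left multiplication by $K$, the cells outside $K$ form one orbit, or, if $m=3$, possibly two orbits of equal size. Hence more than half of the cells in each orbit are fixed.

Let $C$ be a fixed cell outside $K$. Then $kC$ is fixed if and only if $kC=Ck$. The elements $k$ with this property form a subgroup containing more than half of $K$, so it is $K$. As $K$ is abelian, it follows that every cell, and hence $S$, is invariant under conjugation by $K$.

If $m=2$, put $B=K$ and take any $g\notin K$. If $m=3$, take $h\notin K$. Then $C_K(h)$ is central in $H$ and has index at most $2$ in $K$. Since $H$ is non-abelian, $H/C_K(h)\cong D_6$. So $H$ has an abelian subgroup $B$ of index $2$ not containing $K$, and we take $g\in K\setminus B$.

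By Lemma~\ref{L-ext}, there is an involutory anti-automorphism $\phi$ fixing $B$ pointwise, with
$$\phi(bg)=gb=b^{-1}(bg)b=g(bg)g^{-1}\qquad(b\in B).$$
One of $b$ and $g$ lies in $K$, so $\phi(S)=S$, and Proposition~\ref{P-norm}(ii) applies.

\medskip
\noindent{\bf Case 2:} $(m,\ell)=(2,2)$.

Here $L=\sg z$ is central. Let $f_1$ and $f_2$ be the proportions of fixed cells inside and outside $K$. Then $2f_1+f_2>2$, so $f_1>1/2$ and $f_2>0$. Choose $g\notin K$ with $(gL)^*=gL$, and put $\theta(k)=k^*$. It suffices to prove~\eqref{E-ext}, because the map $\phi$ of Lemma~\ref{L-ext} then acts on the cells as $*$ does, and so preserves $S$.

The equations~\eqref{E-ext} hold modulo $L$, as $*$ is an anti-automorphism of $H/L$ fixing $gL$. They also hold modulo $K'$, since $f_1>1/2$ forces $\theta$ to be trivial on $K/K'$. So we are done unless $z\in K'$.

Let $z\in K'$. Then $f_1\le3/4$ by Lemma~\ref{L-anti}(i), whence $f_2>1/2$. The cell $kgL$ is fixed if and only if $kL$ is fixed by the anti-automorphism $kL\mapsto gk^*g^{-1}L$ of $K/L$. If $f_2>3/4$, then $K/L$ is abelian. If $f_2\le3/4$, then $f_1>5/8$ and $|K'|\le3$ by Lemma~\ref{L-anti}(ii). In both cases $K'=L$.

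Thus $k^*\in kL$ for all $k\in K$. Now $f_2>1/2$ shows that $g$ centralizes $K/L$, so $H'=L$ and $g^2\in Z(H)$. For $k\in K$ write $gkg^{-1}=kz^i$. Then $(gkg^{-1})^*=k^*z^i=g^{-1}k^*g$. Finally, since $f_1>1/2$, there is $k\in K$ such that $k$ and $kg^2$ are both fixed. Then $kg^2=(g^2)^*k$, so $(g^2)^*=g^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T3}]
Let $S$ be good, with $\HH(H,S)$ vertex-transitive and non-Cayley. Take $\s\in A(S)\setminus A^+(S)$. Then $X=\sg{R(H),\s}$ is transitive, and $e(X)\le5n/8$ by Lemma~\ref{L-58}. The upper bound now follows from Lemma~\ref{L-key}.

For the lower bound, let $q\ge3$ be odd and
$$H=\sg{u\mid u^8=1}\times\sg{a,b\mid a^q=b^2=1,\ a^b=a^{-1}},$$
so that $n=16q$. Put $K=\sg{u,a}\cong\Z_{8q}$. Define $\tau,\s\in W$ by the following rules, for $k\in K$:
$$
\begin{array}{lll}
\tau:&k_i\mapsto k_i,&(bk)_i\mapsto(bku^4)_i;\\
\s:&k_i\mapsto(k^{-1})_{1-i},&(bk)_i\mapsto(bk^{-1}u^2)_{1-i}.
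\end{array}
$$
These are commuting involutions, $\tau$ normalizes $R(H)$, and
$$\s R(k)\s=R(k^{-1}),\qquad\s R(b)\s=\tau R(bu^2).$$
So $X=\sg{R(H),\tau,\s}$ is transitive of order $4n$. The element $\tau=(\s R(b))^2R(u)^{-2}$ is a product of squares, so it lies in every subgroup of index $2$. As $\tau$ fixes a vertex, $X$ has no regular subgroup.

Let $\omega$ be the permutation $y\mapsto y^bu^2$ of $H\setminus K$. All its cycles have length $4$. Both $\tau$ and $\s$ preserve each label in $K$. A pair with label $y\notin K$ is mapped by $\tau$ to a pair with label $\omega^2(y)$, and by $\s$ to a pair with label $\omega^{\pm1}(y)$. Hence the $X$-cells are the singletons in $K$ and the cycles of $\omega$, and $e(X)=5n/8$.

\medskip
\noindent{\bf Claim:} If $X<Y\le W$, then $e(Y)\le7n/12$.

The group $P=Y_{1_0}$ properly contains $\sg\tau$, so its order is even and at least $4$. By Lemma~\ref{L-plus}(i), the singleton $Y^+$-cells make up the empty set or a coset of a subgroup, and this set lies in $K$. If it is not $K$, it has at most $n/4$ elements. Then at most $3n/8$ of the $Y$-cells lie in $K$ and at most $n/8$ meet $H\setminus K$, so $e(Y)\le n/2$.

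If it is $K$, then the $Y^+$-cells outside $K$ are cosets of a subgroup $L\le K$ of order $|P|$. If $|L|\ge6$, there are at most $n/12$ of them. If $|L|=4$, then $L=\sg{u^2}$, and $\omega$ fixes just two of the $2q$ cosets of $L$ outside $K$. So there are at most $q+1\le n/12$ $Y$-cells outside $K$. This proves the claim.

\medskip
Apply the claim to the groups $Y=\sg{X,\rho}$ with $\rho\in A(S)\setminus X$ and $S$ good. By Lemma~\ref{L-key}, all but $2^{7n/12+O(\xi)}$ of the $2^{5n/8}$ unions $S$ of $X$-cells are good and have $A(S)=X$. The corresponding graphs are vertex-transitive and non-Cayley.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

As in \cite{MS1,GSX}, we consider an overgroup in which $R(H)$ is maximal, and count small overgroups by Lubotzky's theorem. Large overgroups will be excluded by three properties of a random set.

Throughout this section $n$ is large and $(\log n)^8\le d\le n/2$. We put $p=d/n$ and $\G=\HH(H,S)$, and consider the following conditions on $S$.
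\begin{enumerate}[(a)]
\item $\G$ is connected, and $|\G(u)\setminus\G(v)|\ge d/8$ for distinct vertices $u,v$ in the same part.
\item For all $U_0\subseteq H_0$ and $U_1\subseteq H_1$, the number of edges between $U_0$ and $U_1$ is at most $p|U_0||U_1|+\frac d{20}\sqrt{|U_0||U_1|}$.
\item Let $\pi\le n$ be a prime, and let $Q\le H$ have index at least $100\log^2n$. Let $F$ be a union of cosets $Qh$ which is empty or is a left coset of a proper subgroup. Then $\pi\nmid|S\cap Qh|$ for some $h\notin F$. The same holds for $S^{-1}$.
\end{enumerate}
These conditions are unchanged if we interchange the parts, which replaces $S$ by $S^{-1}$.

\begin{lem}\label{L-rand}
If each element of $H$ is put in $S$ independently with probability $p$, then {\rm(a)--(c)} hold with probability $1-O(n^{-2\log n})$.
\end{lem}

\begin{proof}
The graph is disconnected with probability at most $n^{1+\log n}e^{-d/2}$. For $g\ne1$, there are at least $n/3$ disjoint pairs $\{h,hg\}$, and each meets $S$ in exactly one element with probability $2p(1-p)\ge p$. By Chernoff's inequality, $|S\triangle Sg|<d/4$ has probability $e^{-\Omega(d)}$, and the same holds for $|S\triangle gS|$. This deals with~(a).

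For~(b), we argue as in the usual proof of the Alon--Roichman theorem~\cite{AR}. The biadjacency matrix of $\G$ is $\sum_h1_S(h)M_h$, where the $M_h$ are permutation matrices summing to the all-one matrix. Apply Proposition~\ref{P-quote}(iv) with $Y_h=(1_S(h)-p)M_h$ and $t=d/20$. It shows that (b) fails with probability at most $2ne^{-\Omega(d)}$.

For~(c), fix $\pi$, $Q$ and $F$, and put $j=|H:Q|$. Let $\zeta$ be a $\pi$-th root of unity with non-positive real part. Then $|1-p+p\zeta|^2\le1-2p(1-p)\le1-p$. So $N=|S\cap Qh|$ satisfies
$$\Pr(\pi\mid N)\le\tfrac12\big(1+|\mathbb E\,\zeta^N|\big)\le\tfrac12\big(1+e^{-d/(2j)}\big)\le e^{-\min(1,\,d/j)/8}.$$
At least $j/2$ cosets lie outside $F$, and they behave independently. Hence $\pi$ divides all their counts with probability at most $e^{-\min(j,d)/16}\le n^{-8\log n}$. There are $O(n^{2+2\log n})$ triples $(\pi,Q,F)$.
\end{proof}

\begin{lem}\label{L-small}
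There is an absolute constant $c$ such that, if $S$ satisfies {\rm(a)--(c)} and $R(H)$ is a maximal subgroup of $X\le A^+(S)$, then $\log|X|\le c\log^3n$.
\end{lem}

\begin{proof}
We begin with a spectral argument in the manner of Babai~\cite{B2}.

\medskip
\noindent{\bf Claim:} Every $x\in X\setminus\{1\}$ moves at least $n/20$ vertices in each part.

Let $U_i$ be the set of vertices of $H_i$ moved by $x$. By symmetry, assume that $|U_0|\ge|U_1|$. For $u\in U_0$ we have $\G(u)\setminus\G(u^x)\subseteq U_1$. So (a) and (b) give
$$d|U_0|/8\le p|U_0||U_1|+d|U_0|/20,$$
whence $|U_1|\ge3n/40$, as required. In particular, $X$ is faithful on each part.

\medskip
Let $K$ be the core of $R(H)$ in $X$. If $C_X(K)\le R(H)$, then $|X|\le n|\Aut(K)|\le n^{1+\log n}$. Otherwise, let $M$ be minimal among the normal subgroups of $X$ that lie in $C_X(K)$ but not in $R(H)$. Then $X=MR(H)$, so it suffices to prove that $\log|M|=O(\log^3n)$. The group $Z=M\cap K$ is semiregular and central in $M$. It contains every normal subgroup of $X$ that is properly contained in $M$.

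\medskip
\noindent{\bf Case 1:} $M$ is abelian.

By minimality, $M$ is a $\pi$-group for a prime $\pi$, and $\pi\le n$. By symmetry, assume that $|M_{1_0}|\ge|M_{1_1}|$. We may also assume that $M_{1_0}\ne1$, since otherwise $|M|\le n$. The orbits of $M$ on $H_1$ are blocks for $R(H)$, so they correspond to the cosets $Qh$ of a subgroup $Q$. Put
$$F=\{h:M_{1_0}\le M_{h_1}\}=\{h:M_{1_0}=M_{h_1}\}.$$
As $M$ is abelian, $F$ is a union of cosets $Qh$. It is empty or a left coset of the subgroup $\{h:R(h)\text{ normalizes }M_{1_0}\}$, and $F\ne H$ by the claim.

For $h\notin F$, all orbits of $M_{1_0}$ on $(Qh)_1$ have length divisible by $\pi$. Since $M_{1_0}$ preserves $\G(1_0)=\{s_1:s\in S\}$, we get $\pi\mid|S\cap Qh|$. By~(c), $|H:Q|<100\log^2n$. Now $M$ is faithful on $H_1$ and induces a regular group on each orbit. Hence $|M|\le n^{100\log^2n}$.

\medskip
\noindent{\bf Case 2:} $1\ne M'\ne M$.

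Here $M'\le Z=Z(M)$. For a vertex $v$ we have $M_v\cap Z=1$, so $M_v$ is abelian. Since $|M:M_v|\le n$, we can write $M=\sg{M_v,x_1,\dots,x_s}$ with $s\le\log n$. The map $y\mapsto([y,x_1],\dots,[y,x_s])$ is a homomorphism from $M_v$ to $Z^s$, with kernel $M_v\cap Z(M)=1$. So $|M|\le n^{1+\log n}$.

\medskip
\noindent{\bf Case 3:} $M$ is perfect.

Then $M/Z\cong T^k$ for a non-abelian simple group $T$, and $M$ is a central product of quasisimple groups $E_1,\dots,E_k$ with $E_i/Z(E_i)\cong T$. We bound $k$ and $|T|$.

Let $\Delta$ be an $M$-orbit. Select factors $E_i$ one at a time, each enlarging the orbits on $\Delta$ of the product of those already selected. These products are normal in $M$, so the orbit length at least doubles at each step. Thus some product of at most $\log n$ factors is transitive on $\Delta$. The other factors centralize it, so they generate a group that acts semiregularly on $\Delta$ modulo its kernel. Therefore at most $\log n$ of them act non-trivially on $\Delta$. So each vertex is moved by at most $2\log n$ factors, and the claim gives $k\le40\log n$.

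Put $E=E_1$. For each vertex $v$, the image $T_v$ of $E_v$ in $T$ has index at most $n$. As $E$ is perfect, $T_v\ne T$ whenever $E$ moves $v$. By Proposition~\ref{P-quote}(ii), either $\log|T|=O(\log^2n)$ or $T=A_t$ for some $t$.

Suppose that $T=A_t$ with $t>80r$, where $r=\lceil\log n\rceil+1$. Then $\frac12\binom tr>n$. By Proposition~\ref{P-quote}(iii), each $T_v$ contains the pointwise stabilizer of a set $\Sigma_v$ of fewer than $r$ points. For each $4$-subset $\Lambda$ of $\{1,\dots,t\}$, lift two non-commuting elements of $\mathrm{Alt}(\Lambda)$ to $E$, and let $x_\Lambda\ne1$ be the commutator of the lifts. If $\Lambda\cap\Sigma_v=\emptyset$, then the lifts lie in $E_vZ(E)$, so $x_\Lambda$ fixes $v$. A random $\Lambda$ meets $\Sigma_v$ with probability less than $4r/t<1/20$. So some $x_\Lambda$ moves fewer than $n/20$ vertices of $H_0$, contrary to the claim. Hence $t\le80r$, and again $\log|T|=O(\log^2n)$.

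It follows that $\log|M|\le\log n+k\log|T|=O(\log^3n)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T4}]
We have $A(S)=A(H\setminus S)$, and $\HH(H,S)$ is connected when $|S|>n/2$. So it suffices to let $d\le n/2$ and to bound the proportion of $d$-subsets for which $\G$ is disconnected or $A(S)\ne R(H)$. Choose $S$ at random as in Lemma~\ref{L-rand}. The most likely value of $|S|$ is $d$, so $\Pr(|S|=d)\ge1/(n+1)$. It is therefore enough to show that the failure probability is $O(n^{-2\log n})$.

Let $\mathcal X$ consist of the transitive overgroups of order $2n$, together with the groups $X\le W^+$ in which $R(H)$ is maximal and whose order is at most $N=2^{c\log^3n}$. If $S$ satisfies (a)--(c) and $A(S)\ne R(H)$, then by Lemma~\ref{L-small} the group $A(S)$ contains a member of $\mathcal X$.

A group $X$ of the second kind has at most $\log n+1$ generators, so Proposition~\ref{P-quote}(i) leaves $2^{O(\log^7n)}$ isomorphism types for it. As a permutation group, $X$ is determined by its isomorphism type, the embedding of $H$, and the stabilizers of $1_0$ and $1_1$. For the last three there are at most $N^{\log n+2\log N}$ choices. Together with Lemma~\ref{L-two}, this gives $|\mathcal X|\le2^{O(\log^7n)}$.

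By Lemmas~\ref{L-two} and~\ref{L-plus}, for each $X\in\mathcal X$ the non-singleton cells cover at least $n/4$ elements. A cell of size $s\ge2$ lies inside or outside $S$ with probability
$$p^s+(1-p)^s\le\big(p^2+(1-p)^2\big)^{s/2}\le(1-p)^{s/2}.$$
Hence $\Pr(X\le A(S))\le e^{-d/8}$. Since $d\ge(\log n)^8$, we have $|\mathcal X|e^{-d/8}=O(n^{-2\log n})$, and Lemma~\ref{L-rand} completes the proof.
\end{proof}

\end{document}
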